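\documentclass[a4paper,10pt]{amsart}

\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{corollary}[defn]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\cl}{cl}

\title{Formal connections from pointwise equivalences of star products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Andersen, Masulli and Sch\"atz proved that a smooth family of natural star
products on a symplectic manifold has a compatible formal connection exactly
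when its characteristic class is locally constant. We give a short proof.
Beyond the classification theorem through which the class is defined, it needs
only the Leibniz rule, the Poincar\'e lemma and partitions of unity. We pick an
arbitrary equivalence for each value of the parameter, and correct these
equivalences by automorphisms, one order at a time, until they depend smoothly
on the parameter. The argument applies to all differential star products and
produces a flat connection.
\end{abstract}

\maketitle

\section{Introduction}\label{section: intro}

\subsection{Quantization and formal connections}

To quantize a symplectic manifold one usually has to make an auxiliary choice,
such as a complex structure, and one would then like to compare the results of
different choices. For the geometric quantization of moduli spaces of flat
connections, the comparison is made by the projectively flat connection of
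Hitchin \cite{Hit90} and of Axelrod, Della Pietra and Witten \cite{ADW91}. Its
asymptotics led Andersen \cite{And12} to a counterpart in deformation
quantization, which Andersen, Masulli and Sch\"atz \cite{AMS16} formulated for
arbitrary families of star products.

\begin{defn}\label{defn:connection}
Let $\{\star_\sigma\}_{\sigma\in\T}$ be a smooth family of star products on a
symplectic manifold $(M,\omega)$, where $\T$ is a manifold. A \emph{formal
connection} acts on smooth maps $f\colon\T\to C^\infty(M)[[h]]$ by
\[
D_Vf=V[f]+A(V)(f),\qquad A=\sum_{k\ge1}h^kA^k.
\]
Here $V$ is a vector field on $\T$, and each $A^k$ is a smooth $1$-form on $\T$
whose values are differential operators on $M$. We call $D$ \emph{compatible}
with the family if
\begin{equation}\label{eq:compatible}
D_V(f\star_\sigma g)=D_V(f)\star_\sigma g+f\star_\sigma D_V(g)
\end{equation}
for all $V$, $f$ and $g$, and \emph{flat} if $[D_V,D_W]=D_{[V,W]}$ for all $V$
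and $W$.
\end{defn}

\subsection{Existence of formal connections}

Our aim is a simple proof of the main result of \cite{AMS16}, which is Theorem
1.3 (restated as Theorem 5.3) of that paper.

\begin{thm}\label{thm:intro}
A smooth family $\{\star_\sigma\}_{\sigma\in\T}$ of differential star products
on a symplectic manifold has a compatible formal connection if and only if the
characteristic class $[\cl(\star_\sigma)]$ is a locally constant function of
$\sigma$. In that case the connection can be chosen flat.
\end{thm}

No assumption is made on the topology of $M$ or $\T$. The statement in
\cite{AMS16} is for natural star products and does not include flatness.

The idea of the proof is the following. If the class is constant, then each
$\star_\sigma$ is equivalent to one fixed product $\star$. Choose equivalences
$P_\sigma=\Id+hP_{1,\sigma}+\cdots$, without even asking for continuity in
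$\sigma$. The lower coefficients of $P$ determine how far $P_k$ is from being a
derivation of the pointwise product, and how far it is from being a derivation
of the Poisson bracket. So they determine $P_k$ up to a symplectic vector
field. If they are smooth in $\sigma$, all the irregularity of $P_k$ can be put
into that vector field, and an automorphism of $\star$ removes it. Once $P$ is
smooth, $D_V=P\circ V\circ P^{-1}$ is the required connection.

\subsection{Relation to earlier work}

The proof in \cite{AMS16} first replaces the family by a smooth family of
Fedosov products, using the normal form of Gutt and Rawnsley \cite{GR03}, and
chooses smooth primitives for the variations of the characteristic $2$-forms.
It then carries out Fedosov's construction \cite{Fed94,Fed96} over $\T$, solves
a further equation in the Weyl bundle and computes the variation of the flat
sections. La Fuente-Gravy \cite{LF21} also works in the Weyl bundle. That
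method has the advantage of giving formulas for the connection and its
curvature, which we do not recover.

One can also regard the family as a leafwise star product on $\T\times M$ and
approach the theorem through the leafwise classification of Nest and Tsygan
\cite{NT95,NT01}. Or one can build the equivalences order by order, as in
\cite{BCG97,GR99} and \cite[Appendix B]{Xu98}, while keeping track of $\sigma$.
This requires the Hochschild--Kostant--Rosenberg--Vey theorem with parameters,
a proof that the obstruction at each order is a closed $2$-form, and the
identification of its class with a difference of characteristic classes.

Our proof has none of these steps, because it only has to improve equivalences
that already exist. It uses no normal form, solves no Hochschild equation and
computes no obstruction class. The one result on star products that we quote is
Theorem \ref{thm:classification}, on which the definition of the class in
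\cite{AMS16} already rests. That result compares two fixed products. The
passage from pairwise equivalence to a connection is a separate matter, and it
fails on Poisson manifolds (Remark \ref{remark:Poisson}).

The individual tools are classical. Lifting symplectic vector fields to
derivations, and adjusting equivalences by their exponentials, is a technique
of Bertelson, Cahen and Gutt \cite{BCG97} and of Gutt and Rawnsley \cite{GR99}.
Our induction is modelled on the proofs in \cite{GR99,GR03} that an equivalence
is automatically differential, with bounds on its order; we use it to control
the dependence on a parameter. The relation between $P$ and $D$ is Andersen's
notion of a formal trivialization \cite{And12}. The necessity of the condition
in Theorem \ref{thm:intro} is proved by parallel transport, as in \cite{AMS16}.

\section{Deformation quantization}\label{section: deformation quantization}

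\subsection{Star products}

Manifolds are second countable, and functions, forms and vector fields on $M$
are complex valued. We put $\iota_{X_f}\omega=df$ and
$\{f,g\}=\omega(X_f,X_g)$. A vector field $Z$ is \emph{symplectic} if
$d\iota_Z\omega=0$. We write $\D(M)$ for the differential operators on $M$.
Recall that a linear map $E$ of $C^\infty(M)$ is a differential operator of
order at most $r+1$ if and only if its commutator $[E,f]$ with every function
$f$ is a differential operator of order at most $r$.

\begin{defn}
A (differential) \emph{star product} is an associative $\C[[h]]$-bilinear
product $f\star g=\sum_{k\ge0}h^kc^k(f,g)$ on $C^\infty(M)[[h]]$ with unit $1$,
whose coefficients are bidifferential operators with
\[
c^0(f,g)=fg,\qquad c^1(f,g)-c^1(g,f)=i\{f,g\}.
\]
It is \emph{natural} if $c^k$ has order at most $k$ in each argument. An
\emph{equivalence} from $\star$ to $\star'$ is a series
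$P=\Id+\sum_{k\ge1}h^kP_k$ of linear maps of $C^\infty(M)$ such that
$P(f\star g)=Pf\star'Pg$.
\end{defn}

A \emph{family} of objects is any assignment of an object to each
$\sigma\in\T$. No regularity is implied, and we often omit $\sigma$ from the
notation. A family of forms, vector fields, differential operators or
bidifferential operators is \emph{smooth} if its coefficients in every chart
$U\subset M$ are smooth functions on $\T\times U$ and, for operators, its order
is bounded independently of $\sigma$. A family of power series in $h$ is smooth
if each coefficient is. Sums and compositions of smooth families are smooth.

\subsection{The characteristic class}

Every star product $\star$ on $(M,\omega)$ is equivalent to a Fedosov product.
The de Rham class of the Weyl curvature of the latter is, by definition, the
\emph{characteristic class}
$[\cl(\star)]\in[\omega]+hH^2(M;\C)[[h]]$; see \cite[Subsection 2.2]{AMS16}.
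All we need to know about it is the standard classification
\cite{Fed96,NT95,Del95,BCG97}.

\begin{thm}\label{thm:classification}
Two differential star products on $(M,\omega)$ are equivalent if and only if
they have the same characteristic class.
\end{thm}

\section{Formal connections}\label{section: formal connections}

\subsection{The compatibility condition}

Let $V[\star]$ be the bilinear map with coefficients $V[c^k_\sigma]$. By the
product rule, \eqref{eq:compatible} holds if and only if
\begin{equation}\label{eq:A}
f\,V[\star]\,g=A(V)(f)\star_\sigma g+f\star_\sigma A(V)(g)-A(V)(f\star_\sigma g)
\end{equation}
for all $V$ and all $f,g\in C^\infty(M)$. For natural families this equation
already bounds the order of $A$, so we will not have to keep track of orders in
the existence proof.

\begin{prop}\label{prop:order}
If the $\star_\sigma$ are natural and $D$ is compatible, then $A^k(V)$ has
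order at most $k+1$.
\end{prop}

\begin{proof}
Fix $V$ and $g$, and write $A^k$ for $A^k(V)$. As an identity of operators
acting on $f$, the coefficient of $h^k$ in \eqref{eq:A} reads
\[
[A^k,g]=\sum_{j=0}^{k-1}c^j(\cdot,A^{k-j}g)-V[c^k](\cdot,g)
-\sum_{j=1}^{k-1}\bigl[A^{k-j},c^j(\cdot,g)\bigr].
\]
By induction on $k$, each commutator in the last sum has order at most
$(k-j+1)+j-1=k$. The other terms on the right also have order at most $k$.
\end{proof}

\begin{remark}
A sentence following Definition 4.2 of \cite{AMS16} asks for the bound $k$.
This has to be read as $k+1$. Indeed, \eqref{eq:A} gives $A^1(V)(1)=0$, so if
$A^1(V)$ has order at most $1$, then it is a vector field and \eqref{eq:A}
forces $V[c^1]=0$. The formal Hitchin connection in \cite{AMS16} itself has
$A^1$ of order $2$.
\end{remark}

\subsection{Derivations of star products}

We recall how a symplectic vector field is quantized \cite{BCG97,GR99}.

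\begin{lemma}\label{lemma:lift}
Let $\star$ be a star product, $Z$ a symplectic vector field and $k\ge1$. Then
there is an equivalence from $\star$ to itself of the form
$\Id-h^kZ+O(h^{k+1})$.
\end{lemma}

\begin{proof}
Locally $Z=X_u$, where $u$ is unique up to a locally constant function. Such
functions are central for $\star$. Hence the local derivations
$f\mapsto(f\star u-u\star f)/(ih)$ agree on overlaps and define a derivation
$\hat Z=Z+O(h)$ of $\star$. Take $\exp(-h^k\hat Z)$.
\end{proof}

\section{Existence of formal connections}\label{section: existence}

Throughout this section $\{\star_\sigma\}_{\sigma\in\T}$ is a smooth family of
star products on a symplectic manifold $(M,\omega)$. The main step is the
following statement, in which the characteristic class does not appear.

\begin{thm}\label{thm:smooth}
Suppose that every $\star_\sigma$ is equivalent to a fixed star product
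$\star$. Then there is a smooth family of equivalences
$P_\sigma\in\D(M)[[h]]$ from $\star$ to $\star_\sigma$.
\end{thm}

We prove it in Subsection \ref{subsection: proof}, after deducing Theorem
\ref{thm:intro} from it.

\begin{thm}\label{thm:main}
The following conditions are equivalent.
\begin{enumerate}
\item The class $[\cl(\star_\sigma)]$ is locally constant on $\T$.
\item Equation \eqref{eq:A} has a solution $A\in\Omega^1(\T,h\D(M)[[h]])$.
\item The family has a compatible formal connection.
\item The family has a flat compatible formal connection.
\end{enumerate}
\end{thm}

\begin{proof}
We may assume that $\T$ is connected. We have seen that
$(2)\Leftrightarrow(3)$, and $(4)\Rightarrow(3)$ is trivial.

$(1)\Rightarrow(4)$. Let $\star$ be one member of the family. By Theorem
\ref{thm:classification} it is equivalent to all the others, so Theorem
\ref{thm:smooth} provides $P$. Put
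\[
D_V=P\circ V\circ P^{-1},\qquad\text{that is,}\qquad A(V)=-V[P]\,P^{-1}.
\]
The trivial connection is flat and compatible with the constant family $\star$.
Hence its conjugate $D$ is flat and compatible with $\{\star_\sigma\}$.

$(2)\Rightarrow(1)$. Let $\gamma\colon[0,1]\to\T$ be a smooth path, and
consider the equation $\dot u=-A(\dot\gamma)u$ for
$u(t)\in C^\infty(M)[[h]]$. Since $A=O(h)$, each coefficient of $u$ is obtained
from the lower ones by integration. So there is a unique solution
$u(t)=\Phi_tu(0)$ for each initial value, and $\Phi_t=\Id+O(h)$ is
$\C[[h]]$-linear. By \eqref{eq:A}, the $\star_{\gamma(t)}$-product of two
solutions is a solution. Uniqueness gives
$\Phi_1(f\star_{\gamma(0)}g)=\Phi_1f\star_{\gamma(1)}\Phi_1g$. Thus
$\star_{\gamma(0)}$ and $\star_{\gamma(1)}$ are equivalent and have the same
class.
\end{proof}

As an example, take the smooth family of Berezin--Toeplitz products that is
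associated in \cite{AMS16} with a family of compatible K\"ahler structures on a
compact $M$. Its class depends only on $[\omega]$ and $c_1(M,\omega)$
\cite{KS01}, so it is constant.

\begin{corollary}
Such a family has a flat compatible formal connection, that is, a formal
Hitchin connection in the sense of \cite[Definition 1.2]{AMS16}.
\end{corollary}

This connection depends on choices. We do not claim that it is invariant under
symmetries of the family, or that it coincides with the one in \cite{And12}.

\subsection{Proof of Theorem \ref{thm:smooth}}\label{subsection: proof}

We begin with a standard fact on differential forms, which is also used in
\cite{AMS16}. For compact $M$ it follows from Hodge theory \cite{Li09}. We
include a proof for general $M$, by Weil's \v{C}ech--de Rham argument
\cite{Wei52}.

\begin{lemma}\label{lemma:primitive}
Let $\eta_\sigma$ be a family of $1$-forms such that the family $d\eta_\sigma$
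is smooth. Then there is a smooth family of $1$-forms $\theta_\sigma$ with
$d\theta_\sigma=d\eta_\sigma$.
\end{lemma}

\begin{proof}
Take a locally finite cover $\{U_i\}$ of $M$ whose nonempty finite
intersections are diffeomorphic to $\R^{\dim M}$, and a subordinate partition
of unity $\{\chi_i\}$. The integral formula in the Poincar\'e lemma preserves
smoothness in $\sigma$. It gives smooth families $\theta_i$ on $U_i$ and
$u_{ij}=-u_{ji}$ on $U_i\cap U_j$ with
\[
d\theta_i=d\eta,\qquad du_{ij}=\theta_i-\theta_j.
\]
Choose any families of functions $w_i$ on $U_i$ with $dw_i=\theta_i-\eta$. Then
$a_{ij}=u_{ij}-w_i+w_j$ is constant on $U_i\cap U_j$, so it is a function on
$\T$, possibly not smooth. On a nonempty triple intersection, however,
$a_{ij}+a_{jk}+a_{ki}=u_{ij}+u_{jk}+u_{ki}$ is smooth.

Let $p$ be any linear projection from the vector space of all functions
$\T\to\C$ onto the subspace $C^\infty(\T)$. It fixes $a_{ij}+a_{jk}+a_{ki}$, so
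the smooth families $v_{ij}=u_{ij}-p(a_{ij})=-v_{ji}$ satisfy
$v_{ij}+v_{jk}+v_{ki}=0$. Then $v_i=\sum_k\chi_kv_{ik}$ satisfies
$v_i-v_j=v_{ij}$, and the forms $\theta_i-dv_i$ glue to the required $\theta$.
\end{proof}

For a linear map $E$ of $C^\infty(M)$, we measure the failure of the Leibniz
rule for the product and for the bracket by
\begin{align*}
\delta_0E(f,g)&=E(f)\,g+f\,E(g)-E(fg),\\
\delta_1E(f,g)&=\{Ef,g\}+\{f,Eg\}-E\{f,g\}.
\end{align*}

\begin{lemma}\label{lemma:regularity}
Let $E_\sigma$ be a family of linear maps of $C^\infty(M)$ such that
$\delta_0E$ and $\delta_1E$ are smooth families of bidifferential operators.
Then there is a family of symplectic vector fields $Z_\sigma$ such that $E-Z$
is a smooth family of differential operators.
\end{lemma}

\begin{proof}
Since $[E,f]=E(f)-\delta_0E(f,\cdot)$, the $E_\sigma$ are differential
operators of bounded order. In a chart, write
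$E=\sum_\alpha e_\alpha\partial^\alpha$. The Leibniz rule gives
\[
\delta_0E(f,g)=e_0\,fg-\sum_{\beta,\gamma\neq0}\binom{\beta+\gamma}{\beta}
e_{\beta+\gamma}\,\partial^\beta f\,\partial^\gamma g.
\]
So every $e_\alpha$ with $|\alpha|\neq1$ is smooth. Patching the remaining
parts $\sum_{|\alpha|=1}e_\alpha\partial^\alpha$ with a partition of unity on
$M$, we get a family of vector fields $Y$ such that $E-Y$ is smooth.

It follows that $\delta_1Y=\delta_1E-\delta_1(E-Y)$ is smooth. For a vector
field we have
\[
\delta_1Y(f,g)=(L_Y\omega)(X_f,X_g)=(d\iota_Y\omega)(X_f,X_g),
\]
so the family $d\iota_Y\omega$ is smooth. By Lemma \ref{lemma:primitive} and
the nondegeneracy of $\omega$, there is a smooth family of vector fields $Y'$
with $d\iota_{Y'}\omega=d\iota_Y\omega$. Then $Z=Y-Y'$ is symplectic, and
$E-Z=(E-Y)+Y'$ is smooth.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
For each $\sigma$ choose any equivalence $P_\sigma$ from $\star$ to
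$\star_\sigma$. Let $k\ge1$, and suppose that $P_0=\Id,P_1,\dots,P_{k-1}$ are
smooth families of differential operators. We show how to make $P_k$ smooth
without changing them.

Let $c^l$ and $c^l_\sigma$ be the coefficients of $\star$ and $\star_\sigma$.
The coefficient of $h^k$ in $P(f\star g)=Pf\star_\sigma Pg$ is the identity
\begin{equation}\label{eq:defect}
\delta_0P_k(f,g)=\sum_{a<k}P_a\bigl(c^{k-a}(f,g)\bigr)
-\sum_{\substack{a+b+l=k\\ a,b<k}}c^l_\sigma(P_af,P_bg).
\end{equation}
Only $P_0,\dots,P_{k-1}$ occur on the right, so $\delta_0P_k$ is smooth. The
map $P$ also intertwines the brackets $(f\star g-g\star f)/(ih)$ and
$(f\star_\sigma g-g\star_\sigma f)/(ih)$, both of which have leading term
$\{f,g\}$. Therefore \eqref{eq:defect} also holds with $\delta_1$ in place of
$\delta_0$ and the coefficients of these brackets in place of $c^l$ and
$c^l_\sigma$. So $\delta_1P_k$ is smooth as well.

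By Lemma \ref{lemma:regularity}, there is a family of symplectic vector fields
$Z_\sigma$ such that $P_k-Z$ is smooth. For each $\sigma$, Lemma
\ref{lemma:lift} gives a self-equivalence
$Q_\sigma=\Id-h^kZ_\sigma+O(h^{k+1})$ of $\star$. Replace $P_\sigma$ by
$P_\sigma Q_\sigma$. This is again an equivalence from $\star$ to
$\star_\sigma$. It has the same coefficients below order $k$, and its $k$-th
coefficient is the smooth family $P_k-Z$.

Do this for $k=1,2,\dots$ in turn. The $k$-th coefficient does not change after
step $k$, so the process converges $h$-adically to a smooth family $P$. Each
order of the equation $P(f\star g)=Pf\star_\sigma Pg$ involves only finitely
many coefficients, so the equation holds in the limit.
\end{proof}

\begin{remark}\label{remark:Poisson}
On a Poisson manifold, a smooth family of pairwise equivalent natural star
products need not have a compatible formal connection. On $\R^3$ take the
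Poisson structure $\phi(x)\,\partial_y\wedge\partial_z$ with
$\phi(x)=e^{-1/x^2}$. Choose a smooth function $\chi$ supported in $[1/2,2]$
with $\chi(1)=1$, and define a smooth function on $\R^2$ by
$\psi(\sigma,x)=e^{-1/\sigma}\chi(x/\sigma)$ for $\sigma>0$ and $\psi=0$ for
$\sigma\le0$. Let $\star_\sigma$ be the Moyal product in $(y,z)$, with $h$
replaced by $h\phi+h^2\psi$.

For fixed $\sigma$ the quotient $\psi/\phi$ is smooth in $x$, and the
substitution $y\mapsto(1+h\psi/\phi)y$ is an equivalence from $\star_\sigma$ to
$\star_0$. Suppose that $D$ is a compatible connection. As $c^1$ does not
depend on $\sigma$, the operator $Y=A^1(\partial_\sigma)$ is a vector field.
Applying $D$ to $y\star_\sigma z-z\star_\sigma y=i(h\phi+h^2\psi)$ gives
\[
\partial_\sigma\psi+Y^x\phi'=\phi\,(\partial_yY^y+\partial_zY^z).
\]
Hence $|\partial_\sigma\psi|\le C(\phi+|\phi'|)$ for $\sigma,x\in[0,1]$.
Integrating over $0\le\sigma\le x$ yields
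$e^{-1/x}\le C(1+2x^{-3})e^{-1/x^2}$, which is false for small $x>0$.
Obstructions of an algebraic kind for Poisson families are studied in
\cite{CN26}.
\end{remark}

\end{document}
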